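\documentclass[reqno]{amsart}
\usepackage{amssymb}
\let\le\leqslant
\let\ge\geqslant
\def\bE{{\mathbb E}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cB{{\mathcal B}}
\def\cS{{\mathcal S}}
\def\cH{{\mathcal H}}
\def\var{{\rm var}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Real}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Exact mixing rate in feedback stabilization]
{Feedback stabilization of fluid equations with random errors:\\ the exact rate of mixing in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the Markov chain that describes boundary feedback stabilization of the two and three-dimensional Oseen equations under random errors of calculation. Duan and Fursikov proved that it mixes exponentially on Lipschitz observables when the time step is large and the errors are truncated Gaussian. For every time step and every error distribution with a finite mean, we find the exact exponential rate of mixing in total variation. There are only two possibilities: the chain converges exponentially from every initial state, or from a generic initial state its law remains singular to the stationary measure forever. For truncated Gaussian errors a controllability condition decides between them, and it yields a sharp threshold for the eigenvalues of the correlation operator. The formula for the rate is extended to the Navier--Stokes system with small errors.
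\end{abstract}

\section{Introduction}

The subject of this paper is the long-time statistics of a fluid flow held near an unstable equilibrium by a boundary control. In the method of A.V.~Fursikov \cite{F1}, \cite{F2} the equations are solved in a larger domain, with initial data in a stable subspace $X_\sigma$, and the control is the trace of this solution. Errors of calculation push the solution out of $X_\sigma$, so it is projected back at the instants $k\tau$. If the errors $\varphi^k$ are independent and identically distributed (i.i.d.), the result is a Markov chain
\begin{equation}\label{1.1}
 w^{k+1}=Tw^k+\Pi\varphi^{k+1},\qquad w^k\in X_\sigma .
\end{equation}

J.~Duan and A.V.~Fursikov \cite[Theorem 3.1]{DF} proved that \eqref{1.1} has a unique stationary measure $\hat\mu$, and that means of Lipschitz observables converge as $c\gamma^k$ with some $\gamma<1$. In their proof $\tau$ is large, and $\varphi^k$ is a nondegenerate Gaussian vector conditioned to lie in a small ball. The theorem does not identify $\gamma$. Nor does it cover discontinuous observables, such as the indicator of the event that the control exceeds a given level. To treat all bounded observables one needs convergence in total variation.

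Our aim is to settle this question for \eqref{1.1}, with any $\tau>0$ and any error distribution having a finite mean. We show that for generic initial states the rate of convergence in total variation is exactly
$$
 \max(\rho,\vartheta).
$$
Here $\rho$ is the spectral radius of $T$, and $\vartheta\in[0,1]$ is the rate of decay of a suitably defined singular part of the accumulated error. When $\vartheta=1$, the law of $w^k$ is generically singular to $\hat\mu$ for all $k$. For the errors of \cite{DF} we prove that $\vartheta$ is $0$ or $1$, give a necessary and sufficient condition for each case, and show that both occur. We also treat the nonlinear Navier--Stokes system.

Weak convergence of contracting random recursions is classical \cite{DiF}, and we claim no novelty for that part. For dissipative equations with bounded noise and without contraction, mixing on Lipschitz observables was established by S.~Kuksin, A.~Shirikyan, V.~Nersesyan and others \cite{KS}, \cite{KNS}, \cite{Sh}. The recent theorems of P.~Gao and S.~Kuksin \cite{GK} give total variation in finite dimensions and Lipschitz observables in infinite dimensions.

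Closest to our rate formula are the results of L.~Wu \cite{Wu} and of D.~Guibourg, L.~Herv\'e, J.~Ledoux \cite{GHL}. They obtain rates for iterated function systems, in particular for finite-dimensional autoregressions with absolutely continuous noise, under strong Feller or compactness hypotheses. The number $\vartheta$ is akin to the essential spectral radius studied there and by H.~Hennion \cite{He}. N.~Madras, D.~Sezer \cite{MS} and M.~R\'asonyi \cite{R} pass from weak convergence to total variation under quantitative smoothness of the laws. For linear equations in infinite dimensions, F.-Y.~Wang and J.~Wang \cite{WW} give sufficient conditions for coupling with jump noise. For Gaussian Ornstein--Uhlenbeck processes, the equivalence of the strong Feller property and null controllability is well known \cite{DZ}, and it is the model for our Theorem \ref{th2}. Our main theorem needs no regularity of the noise, and its upper and lower rates coincide.

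Section 2 describes the stabilized process, and Section 3 contains the statements. In Section 4 we decompose an arbitrary measure on a Hilbert space according to its behavior under shifts. The main theorem is proved in Section 5. Sections 6 and 7 deal with Gaussian errors and with the Navier--Stokes system.

\section{Preliminaries on the stabilized process}

We collect here the facts from \cite[Sections 2 and 4]{DF} that will be needed.

\subsection{The Oseen operator}

The fluid occupies a bounded domain $\Omega\subset\mathbb R^d$, $d=2,3$. It is extended through the controlled part of its boundary to a bounded domain $G$ with $\partial G\in C^\alpha$, $\alpha>2$. Let $H=V^0_0(G)$ be the space of solenoidal fields in $(L_2(G))^d$ with zero normal component on $\partial G$. Its norm is $\|\cdot\|$, and $\hat\pi$ is the orthogonal projection onto it. Put $V=H\cap (H^1_0(G))^d$.

The Stokes operator $A_0=-\hat\pi\Delta$ has domain $\cD(A_0)=V\cap(H^2(G))^d$, and $\|u\|_V=\|A_0^{1/2}u\|$. For a real field $a\in\cD(A_0)$ the Oseen operator is
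$$
 A=A_0+A_1,\qquad A_1u=B(a,u)+B(u,a),\qquad B(u,v)=\hat\pi (u,\nabla)v .
$$
If $\lambda_j$ are the eigenvalues of $A_0$, then
\begin{equation}\label{2.1}
 cj^{2/d}\le\lambda_j\le Cj^{2/d},\qquad \|A_1u\|\le b\|A_0^{1/2}u\| .
\end{equation}
The semigroup $e^{-tA}$ is analytic and compact. In particular, $e^{-tA}$ and its adjoint are injective. The spectrum $\Sigma(A)$ is an infinite discrete subset of a sector.

\subsection{The controlled real process}

Fix $\sigma>0$ such that $\Sigma(A)$ does not meet the line $\Real\lambda=\sigma$. Let $X_\sigma\subset H$ be the real spectral subspace of $A$ corresponding to $\Real\lambda>\sigma$. It has finite codimension. The feedback uses a projection $\Pi:H\to X_\sigma$ of the form
\begin{equation}\label{2.2}
 \Pi u=u+\sum_{j=1}^{N}(u,y_j)\psi_j,\qquad y_j\in H,\quad \psi_j\in V,\quad \psi_j|_\Omega=0 .
\end{equation}
Thus $\Pi$ does not change the field in $\Omega$, and it is bounded in $V$ as well as in $H$.

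Fix any $\tau>0$ and put $T=e^{-\tau A}|_{X_\sigma}$. The controlled real process is the chain \eqref{1.1}, where $\varphi^k\in H$ are i.i.d.\ with law $\nu$. Between the instants $k\tau$ the field evolves by $e^{-tA}$. Its restriction to $\Omega$ is the stabilized flow, and its trace is the control.

\subsection{Powers of $T$}

The operator $T$ is compact, and its spectral radius is
$$
 \rho=e^{-\tau\sigma_*}\in(0,e^{-\tau\sigma}),\qquad
 \sigma_*=\min\{\Real\lambda:\ \lambda\in\Sigma(A),\ \Real\lambda>\sigma\}.
$$
Let $m$ be the largest size of a Jordan block of $T$ with eigenvalue of modulus $\rho$, and put
$$
 \rho_k=(1+k)^{m-1}\rho^k .
$$
By the Riesz decomposition, there is a proper closed subspace $X'\subset X_\sigma$ such that
\begin{equation}\label{2.3}
 \|T^k\|\le C\rho_k,\qquad \liminf_{k\to\infty}\rho_k^{-1}\|T^kh\|>0\quad\text{for } h\notin X' .
\end{equation}
Indeed, let $z$ be an eigenvalue of modulus $\rho$ with a block of size $m$, and let $Q$ be its Riesz projection. One takes $X'=\{h\in X_\sigma:(T-z)^{m-1}Qh=0\}$.

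\section{The statistical problem and the results}

\subsection{Two distances and the number $\vartheta$}

For a finite signed measure $\alpha$ on $X$ put
$$
 \|\alpha\|_\var=\tfrac12|\alpha|(X),\qquad
 \|\alpha\|_L^*=\sup\Big\{\int f\,d\alpha:\ |f|\le1,\ \Lip f\le1\Big\}.
$$
Then $\|\alpha\|_L^*\le2\|\alpha\|_\var$. For probability measures, $\|\alpha-\beta\|_\var=\sup_E|\alpha(E)-\beta(E)|$, and this equals $1$ exactly when $\alpha\perp\beta$. The theorem of \cite{DF} concerns the distance $\|\cdot\|_L^*$.

For a Markov chain in a subset of a normed space, let $P_k(w)$ be the law at time $k$ when the initial state is $w$. Write $P_kf(w)$ for the integral of $f$ with respect to $P_k(w)$. Define
\begin{equation}\label{3.1}
 \vartheta_n=\lim_{r\downarrow0}\ \sup_{\|u-v\|\le r}\|P_n(u)-P_n(v)\|_\var,\qquad
 \vartheta=\inf_{n\ge1}\vartheta_n^{1/n}\in[0,1].
\end{equation}
For \eqref{1.1} we shall see that $\vartheta_n$ is the mass of the singular part, in the sense of Lemma \ref{lem43}, of the law of the error accumulated in $n$ steps.

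A property holds for \emph{generic} $w$ if it holds on a dense $G_\delta$ set.

\subsection{The main result}

\begin{theorem}\label{th1}
Let $\tau>0$, and let $\nu$ be any probability measure on $H$ with $\int\|u\|\,\nu(du)<\infty$. Then \eqref{1.1} has a unique stationary measure $\hat\mu$, and the following assertions hold.

{\rm(i)} For all $w\in X_\sigma$ and $k\ge0$,
$$
 \|P_k(w)-\hat\mu\|_L^*\le C(1+\|w\|)\rho_k .
$$
Outside a proper closed affine subspace, $\liminf_k\rho_k^{-1}\|P_k(w)-\hat\mu\|_L^*>0$.

{\rm(ii)} For every $\theta>\vartheta$, all $w\in X_\sigma$ and $k\ge0$,
$$
 \|P_k(w)-\hat\mu\|_\var\le C_\theta(1+\|w\|)\sum_{j=0}^k\theta^j\rho_{k-j}.
$$

{\rm(iii)} For generic $w$, we have $\|P_k(w)-\hat\mu\|_\var\ge\vartheta_k\ge\vartheta^k$ for all $k\ge1$.

\noindent Consequently, for generic $w$,
\begin{equation}\label{3.2}
 \lim_{k\to\infty}\|P_k(w)-\hat\mu\|_\var^{1/k}=\max(\rho,\vartheta).
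\end{equation}
If $\vartheta<1$, the chain mixes exponentially in total variation, uniformly on bounded sets. If $\vartheta<\rho$, then $\|P_k(w)-\hat\mu\|_\var\le C(1+\|w\|)\rho_k$, and this order is attained for generic $w$. If $\vartheta=1$, then for generic $w$ all the measures $P_k(w)$ are singular to $\hat\mu$.
\end{theorem}

Part (i) already contains \cite[Theorem 3.1]{DF}, with the best constant $\gamma$. Every value of $\vartheta$ in $[0,1]$ occurs for bounded errors; see the remark in Subsection \ref{s61}. The estimate (ii) passes to all measurable functions of $w^k$, in particular to the flow in $\Omega$ and to the control.

\subsection{Errors dominated by a Gauss measure}

Let $\cG_K$ be the centered Gauss measure on $H$ with a trace class correlation operator $K\ge0$. In \cite{DF}, $K>0$ and $\nu$ is $\cG_K$ conditioned to a ball centered at the origin. We allow any density.

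\begin{theorem}\label{th2}
In Theorem \ref{th1}, let $\nu\ll\cG_K$. Then $\vartheta=0$ if
\begin{equation}\label{3.3}
 T^nX_\sigma\subset\sum_{j=0}^{n-1}T^j\Pi K^{1/2}H\qquad\text{for some } n\ge1,
\end{equation}
and $\vartheta=1$ otherwise.
\end{theorem}

Condition \eqref{3.3} says that every state can be brought to zero by $n$ kicks from $K^{1/2}H$. It holds with $n=1$ if $K^{1/2}H\supset\cD(A_0)$, for example if $K=A_0^{-s}$ with $d/2<s\le2$. The next theorem shows how small the high modes of the error may be.

\begin{theorem}\label{th3}
Let $\kappa_1\ge\kappa_2\ge\dots>0$ be a summable sequence. An operator $K>0$ with eigenvalues $\kappa_j$ that satisfies \eqref{3.3} exists if and only if, for some $C$,
\begin{equation}\label{3.4}
 \kappa_j\ge\exp(-Cj^{2/d})\qquad\text{for all } j .
\end{equation}
\end{theorem}

For instance, if $\kappa_j=e^{-j^2}$, the chain of \cite{DF} does not converge in total variation from generic initial states, whatever the eigenvectors of $K$ are.

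\subsection{The Navier--Stokes system}

Let now $a$ extend a steady Navier--Stokes flow in $\Omega$. Deviations from it are governed by
\begin{equation}\label{3.5}
 w'+Aw+B(w,w)=0,\qquad w(0)=u .
\end{equation}
For small $u\in V$ put $\cS(u)=w(\tau)$, where $w$ is the strong solution. We keep the linear feedback \eqref{2.2} and consider
\begin{equation}\label{3.6}
 w^{k+1}=\Pi\big(\cS(w^k)+\varphi^{k+1}\big)
\end{equation}
in the space $X_\sigma\cap V$, with the norm of $V$. Introduce the Hilbert space
$$
 Y=\{u\in\cD(A_0):\ A_0u\in(H^1(G))^d\},\qquad \|u\|_Y=\|A_0u\|_{H^1}.
$$

\begin{theorem}\label{th4}
Let $d=2$ or $3$, $\tau>0$ and $\delta>0$. There are a bounded closed neighborhood $\cB$ of zero in $X_\sigma\cap V$ and $\varepsilon>0$ with the following property. For any law $\nu$ of the errors supported in $\{\|u\|_V\le\varepsilon\}$, the chain \eqref{3.6} preserves $\cB$ and has a unique stationary measure $\hat\mu$ on $\cB$. The rates
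$$
 \gamma_L=\limsup_{k\to\infty}\sup_{w\in\cB}\big(\|P_k(w)-\hat\mu\|_L^*\big)^{1/k},\qquad
 \gamma_\var=\limsup_{k\to\infty}\sup_{w\in\cB}\|P_k(w)-\hat\mu\|_\var^{1/k}
$$
satisfy
\begin{equation}\label{3.7}
 |\gamma_L-\rho|\le2\delta,\qquad \gamma_\var=\max(\gamma_L,\vartheta),
\end{equation}
where $\vartheta$ is defined by \eqref{3.1} on $\cB$. If $\nu$ is absolutely continuous with respect to a centered Gauss measure on $V$ whose Cameron--Martin space contains $Y$, then $\vartheta=0$. Such Gauss measures exist.
\end{theorem}

This theorem is less complete than the linear ones. It is local, its Gaussian condition is only sufficient, and we do not prove generic singularity when $\vartheta=1$.

\section{Shifts of measures}

In this section $X$ is a separable Hilbert space, $Z$ is a Banach space, and $L:Z\to X$ is a bounded linear operator. Measures are finite, nonnegative and Borel. We write $\alpha^x(E)=\alpha(E-x)$, and $\alpha\wedge\beta$ denotes the greatest common minorant of $\alpha$ and $\beta$.

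\subsection{Continuous measures}

Call $\alpha$ \emph{$L$-continuous} if $\|\alpha^{Lh}-\alpha\|_\var\to0$ as $\|h\|\to0$. This property is clearly preserved by shifts, finite sums, convolution with any measure, and limits in variation. The following fact is standard in the theory of continuous measures; see \cite{B2}.

\begin{lem}\label{lem41}
If $\alpha$ is $L$-continuous and $\beta\ll\alpha$, then $\beta$ is $L$-continuous.
\end{lem}

\begin{proof}
For a bounded Lipschitz function $f\ge0$,
$$
 \|(f\alpha)^x-f\alpha\|_\var\le(\sup f)\,\|\alpha^x-\alpha\|_\var+(\Lip f)\,\|x\|\,\alpha(X).
$$
So $f\alpha$ is $L$-continuous. It remains to approximate $d\beta/d\alpha$ in $L_1(\alpha)$ by such functions.
\end{proof}

\subsection{Generic shifts}

On the line, a measure is continuous under shifts exactly when it is absolutely continuous \cite{Pl}, and the size of its singular part can be found by averaging shifts over Lebesgue measure. That averaging is not available here. We replace it by Baire's theorem and by the element of least norm in a convex hull, a device taken from the ergodic theorem of Alaoglu and Birkhoff \cite{AB}.

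\begin{lem}\label{lem42}
Suppose that $\alpha$ majorizes no nonzero $L$-continuous measure. Then for every measure $\beta$ we have $\alpha^{Lh}\perp\beta$ for generic $h\in Z$.
\end{lem}

\begin{proof}
The function
$$
 h\mapsto(\alpha^{Lh}\wedge\beta)(X)=\tfrac12\big(\alpha(X)+\beta(X)\big)-\|\alpha^{Lh}-\beta\|_\var
$$
is upper semicontinuous, because the variation norm is a supremum of integrals of bounded continuous functions. Hence, for each $\eta>0$, the set where it is at least $\eta$ is closed. By Baire's theorem it suffices to show that this set has no interior points. Assume the contrary. After a shift of $\alpha$, we have
\begin{equation}\label{4.1}
 (\alpha^{Lh}\wedge\beta)(X)\ge\eta\qquad\text{for }\|h\|\le r_0 .
\end{equation}

We use the Hilbert space $\cH$ of half-densities. Its elements are the expressions $f\sqrt\lambda$, where $\lambda$ is a measure and $f\in L_2(\lambda)$. If $\lambda\ll\lambda'$, then $f\sqrt\lambda$ is identified with $f(d\lambda/d\lambda')^{1/2}\sqrt{\lambda'}$. Countably many elements can always be written with a common $\lambda$, so the operations of $L_2(\lambda)$ make $\cH$ a complete inner product space. The square roots of measures form a closed convex cone in $\cH$, and
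\begin{equation}\label{4.2}
 \langle\sqrt\lambda,\sqrt{\lambda'}\rangle\ge(\lambda\wedge\lambda')(X),\qquad
 2\|\lambda-\lambda'\|_\var\le\|\sqrt\lambda-\sqrt{\lambda'}\|\,\|\sqrt\lambda+\sqrt{\lambda'}\| .
\end{equation}
The scalar product in \eqref{4.2} vanishes if $\lambda\perp\lambda'$. Shifts by $Lh$ define unitary operators $U_h$ in $\cH$, with $U_hU_{h'}=U_{h+h'}$.

For $0<r\le r_0$ let $C_r$ be the closed convex hull of $\{U_h\sqrt\alpha:\|h\|\le r\}$. Let $\zeta_r$ be its element of least norm, and put $n(r)=\|\zeta_r\|^2$. As $r\downarrow0$, $n(r)$ increases to a limit $n_0\le\alpha(X)$. By minimality,
\begin{equation}\label{4.3}
 \|\xi-\zeta_r\|^2\le\|\xi\|^2-n(r)\qquad\text{for }\xi\in C_r .
\end{equation}
Taking $\xi=\zeta_s$ with $s<r$, we see that $\zeta_r$ converges to some $\zeta\in\bigcap_rC_r$ with $\|\zeta\|^2=n_0$. By \eqref{4.1} and \eqref{4.2}, $\langle\zeta,\sqrt\beta\rangle\ge\eta$. Thus $\zeta=\sqrt\lambda$ for a nonzero measure $\lambda$.

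If $\|h\|\le r/2$, then $U_h\zeta\in U_hC_{r/2}\subset C_r$. Applying \eqref{4.3} to $U_h\zeta$ and to $\zeta$ gives
$$
 \|U_h\zeta-\zeta\|\le2\big(n_0-n(r)\big)^{1/2}.
$$
The right side tends to zero with $r$. So $\lambda$ is $L$-continuous by \eqref{4.2}.

Finally, $\zeta\in C_{r_0}$ and $\langle\zeta,\zeta\rangle>0$. Hence $\langle\zeta,U_h\sqrt\alpha\rangle>0$ for some $h$. Then $\lambda^{-Lh}\wedge\alpha$ is a nonzero minorant of $\alpha$, and it is $L$-continuous by Lemma \ref{lem41}. This contradicts the hypothesis.
\end{proof}

\subsection{The singular part}

\begin{lem}\label{lem43}
Every probability measure $\alpha$ is a sum $\alpha_c+\alpha_s$, where $\alpha_c$ is $L$-continuous and $\alpha_s$ majorizes no nonzero $L$-continuous measure. For every probability measure $\beta$,
\begin{equation}\label{4.4}
 \|\alpha^{Lh}-\beta\|_\var\ge\alpha_s(X)\qquad\text{for generic }h\in Z .
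\end{equation}
Moreover,
\begin{equation}\label{4.5}
 \lim_{r\downarrow0}\ \sup_{\|h\|\le r}\|\alpha^{Lh}-\alpha\|_\var=\alpha_s(X).
\end{equation}
\end{lem}

\begin{proof}
Choose $L$-continuous measures $\alpha_i\le\alpha$ whose masses tend to the supremum of the masses of all such measures. The maximum of $\alpha_1,\dots,\alpha_i$ is majorized by their sum, so it is $L$-continuous by Lemma \ref{lem41}. These maxima converge in variation to an $L$-continuous measure $\alpha_c\le\alpha$ of maximal mass. By maximality, $\alpha_s=\alpha-\alpha_c$ has the required property.

By Lemma \ref{lem42}, for generic $h$ the measure $\alpha_s^{Lh}$ is carried by a $\beta$-null set. This gives \eqref{4.4}. Since generic points are dense, the choice $\beta=\alpha$ gives the inequality $\ge$ in \eqref{4.5}. The opposite inequality follows from $\|\alpha^{Lh}-\alpha\|_\var\le\|\alpha_c^{Lh}-\alpha_c\|_\var+\alpha_s(X)$.
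\end{proof}

\section{Proof of the main theorem}

\subsection{From Lipschitz observables to bounded ones}

The next lemma does not use linearity. It loses nothing in the exponent, even if the supremum in \eqref{3.1} approaches its limit arbitrarily slowly.

\begin{lem}\label{lem51}
Consider a Markov chain in a Borel subset of a normed space, with a stationary measure $\hat\mu$. For every $\theta>\vartheta$ there is $C$ such that, for all $w$ and $k$,
\begin{equation}\label{5.1}
 \|P_k(w)-\hat\mu\|_\var\le C\Big(\theta^k+\sum_{j=0}^k\theta^j\|P_{k-j}(w)-\hat\mu\|_L^*\Big).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\theta<1$. Choose $n$ and $r\in(0,1]$ such that $\|P_n(u)-P_n(v)\|_\var\le\theta^n$ whenever $\|u-v\|\le r$. Let $f$ be measurable with $0\le f\le c$, and put
$$
 g(u)=\inf_v\Big(P_nf(v)+\frac cr\|u-v\|\Big).
$$
Then $0\le g\le P_nf\le c$ and $\Lip g\le c/r$. The expression under the infimum is at least $P_nf(u)-c\theta^n$ when $\|u-v\|\le r$, and at least $c\ge P_nf(u)$ otherwise. Hence $0\le P_nf-g\le c\theta^n$.

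Start with the indicator $f_0$ of a Borel set and apply this construction repeatedly to the remainder. We obtain
$$
 P_nf_{j-1}=g_j+f_j,\qquad 0\le f_j\le\theta^{jn},\qquad
 \max(\sup|g_j|,\Lip g_j)\le r^{-1}\theta^{(j-1)n}.
$$
With $J=\lfloor k/n\rfloor$ it follows that
$$
 P_kf_0=\sum_{j=1}^JP_{k-jn}g_j+P_{k-Jn}f_J,\qquad
 \int f_0\,d\hat\mu=\sum_{j=1}^J\int g_j\,d\hat\mu+\int f_J\,d\hat\mu .
$$
Subtracting, we get
$$
 \Big|P_kf_0(w)-\int f_0\,d\hat\mu\Big|\le\theta^{Jn}+r^{-1}\sum_{j=1}^J\theta^{(j-1)n}\|P_{k-jn}(w)-\hat\mu\|_L^* .
$$
This proves \eqref{5.1} with $C=r^{-1}\theta^{-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Put
$$
 \xi_k=\sum_{j=0}^{k-1}T^j\Pi\varphi^{j+1},\qquad M=\bE\|\Pi\varphi^1\|\sum_{j\ge0}\|T^j\|<\infty ,
$$
and let $\mu_k$ be the law of $\xi_k$. Since the errors are i.i.d.,
\begin{equation}\label{5.2}
 P_k(w)=\mu_k^{T^kw}.
\end{equation}
The sums $\xi_k$ converge in mean to a vector $\xi$ with $\bE\|\xi\|\le M$. Let $\hat\mu$ be its law. We have $\xi=\xi_k+T^k\xi'$, where $\xi'$ has law $\hat\mu$ and is independent of $\xi_k$. Hence $\hat\mu$ is stationary, and
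$$
 \|P_k(w)-\hat\mu\|_L^*\le\bE\|T^k(w-\xi')\|\le C\rho_k(\|w\|+M).
$$
This is the upper bound in (i). It implies uniqueness by dominated convergence.

For the lower bound put $\bar w=\bE\xi$ and $c_0=(2M+1)^{-1}$. Choose $y\in X_\sigma$, depending on $k$, with
$$
 \|y\|=c_0,\qquad (y,T^k(w-\bar w))=c_0\|T^k(w-\bar w)\| .
$$
For $f=e^{i(y,\cdot)}$ we have
$$
 P_kf(w)-\int f\,d\hat\mu=\bE e^{i(y,\xi_k)}\cdot\bE\big(e^{i(y,T^kw)}-e^{i(y,T^k\xi')}\big).
$$
The first factor has modulus at least $1-c_0M\ge1/2$. By the inequality $|e^{it}-1-it|\le\min(t^2,2|t|)$ and dominated convergence, the second factor equals $ic_0\|T^k(w-\bar w)\|+o(\rho_k)$. The real and imaginary parts of $f$ are admissible test functions, so
$$
 2\|P_k(w)-\hat\mu\|_L^*\ge\tfrac12c_0\|T^k(w-\bar w)\|-o(\rho_k).
$$
By \eqref{2.3}, the lower bound in (i) holds for $w\notin\bar w+X'$.

Assertion (ii) follows from (i) and Lemma \ref{lem51}.

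To prove (iii), apply Lemma \ref{lem43} with $X=Z=X_\sigma$, $L=T^k$, $\alpha=\mu_k$ and $\beta=\hat\mu$. By \eqref{5.2} and \eqref{4.5}, $\vartheta_k$ is the mass of $(\mu_k)_s$. So \eqref{4.4} gives $\|P_k(w)-\hat\mu\|_\var\ge\vartheta_k$ for generic $w$. It remains to intersect these generic sets over $k$.

The sum in (ii) is at most $(1+k)^m\max(\rho,\theta)^k$. If $\theta<\rho$, it is also at most $\rho_k/(1-\theta/\rho)$. Together with the lower bounds in (i) and (iii), this gives \eqref{3.2} and the remaining assertions. \qed

\section{Gaussian errors}

\subsection{Proof of Theorem \ref{th2}}\label{s61}

We use two classical results. The first is the Cameron--Martin theorem \cite[Section 2.4]{B1}. Let $R$ be a Hilbert--Schmidt operator between Hilbert spaces, and let $\cG$ be the centered Gauss measure with correlation operator $RR^*$. Then its Cameron--Martin space is $\Ran R$, we have $\|\cG^{Rh}-\cG\|_\var\le\|h\|$, and $\cG^x\perp\cG$ for $x\notin\Ran R$. The second is Douglas's lemma \cite{Do}: if $L$, $R$ are bounded operators between Hilbert spaces and $\Ran L\subset\Ran R$, then $L=RL_1$ with a bounded $L_1$.

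\begin{lem}\label{lem61}
Let $\alpha\ll\cG$ be a probability measure, and let $L$ be a bounded operator defined on a Hilbert space. The limit in \eqref{4.5} is $0$ if $\Ran L\subset\Ran R$, and it is $1$ otherwise.
\end{lem}

\begin{proof}
In the first case $L=RL_1$, so $\cG$ is $L$-continuous. By Lemma \ref{lem41}, so is $\alpha$. In the second case take $h$ with $Lh\notin\Ran R$. For all $t\ne0$ we have $\cG^{tLh}\perp\cG$, and hence $\alpha^{tLh}\perp\alpha$.
\end{proof}

Define $R_n:H^n\to X_\sigma$ by
$$
 R_n(h_0,\dots,h_{n-1})=\sum_{j=0}^{n-1}T^j\Pi K^{1/2}h_j .
$$
Since $\nu^{\otimes n}\ll\cG_K^{\otimes n}$, the measure $\mu_n$ is absolutely continuous with respect to the Gauss measure with correlation operator $R_nR_n^*$. By \eqref{5.2} and Lemma \ref{lem61}, $\vartheta_n=0$ if $\Ran T^n\subset\Ran R_n$, and $\vartheta_n=1$ otherwise. This proves Theorem \ref{th2}. \qed

\medskip
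{\bf Remark.} Let $\nu_0$ be a truncated Gauss measure with $K=A_0^{-2}$, and let $\nu=p\delta_0+(1-p)\nu_0$, $0\le p\le1$. The image of $\nu_0$ under $\Pi$ is $T$-continuous. So its image under $T^j\Pi$ is $T^k$-continuous for $j<k$. Hence $\mu_k$ is the sum of $p^k\delta_0$ and a $T^k$-continuous measure. A continuous measure has no atoms, so $\vartheta_k=p^k$ and $\vartheta=p$.

\subsection{Singular numbers of the semigroup}

Denote by $s_j(\cdot)$ the singular numbers of a compact operator. The next proof uses the Dirichlet quotient of Bardos and Tartar \cite{BT} and the Liouville formula for volumes \cite[Chapter V]{T2}.

\begin{lem}\label{lem62}
There are $c_1>0$ and constants $C_n$ such that, for all $j,n\ge1$ and $t>0$,
$$
 s_j(T^n)\ge\exp(-C_nj^{2/d}),\qquad s_j(e^{-tA})\le\exp\big(t(b^2/2-c_1j^{2/d})\big).
$$
\end{lem}

\begin{proof}
Let $u(t)=e^{-tA}u_0$, where $0\ne u_0\in\cD(A_0)$. Put $\Lambda=\|A_0^{1/2}u\|^2/\|u\|^2$ and $y=(A_0-\Lambda)u$. Since $(y,u)=0$, \eqref{2.1} gives
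$$
 \Lambda'=-2\,\frac{\|y\|^2+(y,A_1u)}{\|u\|^2}\le\frac{b^2}2\Lambda,\qquad
 (\ln\|u\|)'\ge-\Lambda-b\Lambda^{1/2}.
$$
Hence $\|u(t)\|\ge\exp(-C(t)(1+\Lambda(0)))\|u_0\|$. Let $N_\sigma$ be the codimension of $X_\sigma$. The span of the first $j+N_\sigma$ eigenvectors of $A_0$ meets $X_\sigma$ in a subspace of dimension at least $j$. On this subspace $\Lambda(0)\le\lambda_{j+N_\sigma}\le Cj^{2/d}$. The first bound follows by the max-min principle.

For $j$ linearly independent solutions $u_i(t)$ with data in $\cD(A_0)$,
$$
 \frac d{dt}\ln\|u_1\wedge\dots\wedge u_j\|=-\sum_{i=1}^j(Av_i,v_i),
$$
where $v_i$ is an orthonormal basis of their span. By \eqref{2.1}, $(Av_i,v_i)\ge\frac12(A_0v_i,v_i)-\frac12b^2$. Also $\sum_i(A_0v_i,v_i)\ge\lambda_1+\dots+\lambda_j\ge2c_1j^{1+2/d}$. Therefore the singular numbers of $e^{-tA}$ satisfy
$$
 s_j^{\,j}\le s_1\cdots s_j\le\exp\big(tj(b^2/2-c_1j^{2/d})\big). \qedhere
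$$
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

Suppose that \eqref{3.3} holds. Then $T^n=R_nL_1$ with a bounded $L_1$. So $T^n$ factors through the direct sum of $n$ copies of $K^{1/2}$, and $s_{nj}(T^n)\le C\kappa_j^{1/2}$. The first bound of Lemma \ref{lem62} now gives \eqref{3.4}.

Conversely, suppose that \eqref{3.4} holds. By the second bound, for $t=n\tau$ large enough we have $s_j(e^{-tA})\le C'\kappa_j^{1/2}$ for all $j$. Write the singular value decomposition
$$
 e^{-tA}=\sum_js_j(e^{-tA})\,(\cdot,e_j')\,e_j .
$$
The vectors $e_j$ form an orthonormal basis of $H$, because $e^{-tA^*}$ is injective. Define $Ke_j=\kappa_je_j$. Then $e^{-tA}H\subset K^{1/2}H$. Since $\Pi$ is the identity on $X_\sigma$, we get $T^nX_\sigma\subset\Pi K^{1/2}H$, which implies \eqref{3.3}. \qed

\section{The nonlinear process}

\subsection{Smoothing by the Navier--Stokes flow}

For $d\le3$, the Sobolev embeddings and the boundedness of $\hat\pi$ in $(H^1(G))^d$ (see \cite[Chapter I, \S1]{T1}) give
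\begin{equation}\label{7.1}
 \|B(u,v)\|+\|B(v,u)\|\le C\|u\|_V\|A_0v\|,\qquad
 \|B(u,v)\|_{H^1}\le C\|A_0u\|\,\|A_0v\| .
\end{equation}

\begin{lem}\label{lem71}
Near zero in $V$, the map $\cS$ is well defined and smooth with values in $V$. It satisfies $\cS(0)=0$, $D\cS(0)=e^{-\tau A}$, and
\begin{equation}\label{7.2}
 \|\cS(u)-\cS(v)\|_Y\le C\|u-v\|_V .
\end{equation}
\end{lem}

\begin{proof}
We use the time scaling argument of Angenent \cite{An}. Let
$$
 W=L_2(0,\tau;\cD(A_0))\cap H^1(0,\tau;H)\subset C([0,\tau];V).
$$
The map $w\mapsto(w'+Aw,w(0))$ is an isomorphism of $W$ onto $L_2(0,\tau;H)\times V$. By \eqref{7.1}, $B$ is bounded from $W\times W$ to $L_2(0,\tau;H)$. By the implicit function theorem, the problem
$$
 w'+s\big(Aw+B(w,w)\big)=0,\qquad w(0)=u,
$$
has a solution $w_{s,u}\in W$ that depends smoothly on $(s,u)$ near $(1,0)$. This proves all assertions except \eqref{7.2}.

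Write $w_u=w_{1,u}$. Strong solutions are unique, so $w_u(t)=w_{t/\tau,u}(\tau)$ for $t\le\tau$ close to $\tau$. Thus $(t,u)\mapsto w_u(t)\in V$ is smooth for such $t$ and small $u$. In particular, $z=w_u-w_v$ satisfies
$$
 \|z(t)\|_V+\|z'(t)\|_V\le C\|u-v\|_V .
$$
For almost all these $t$ we have $w_u(t),w_v(t)\in\cD(A_0)$ and
\begin{equation}\label{7.3}
 A_0z=-z'-A_1z-B(w_u,z)-B(z,w_v).
\end{equation}
By \eqref{2.1} and \eqref{7.1},
$$
 \|A_0z\|\le C\|u-v\|_V\big(1+\|A_0w_v\|\big)+C\|u\|_V\|A_0z\| .
$$
For small $u$ the last term is absorbed by the left side. Taking $v=0$ first, we get $\|A_0w_u\|\le C\|u\|_V$. For general small $v$ we then get $\|A_0z\|\le C\|u-v\|_V$.

Now the second bound in \eqref{7.1}, applied in \eqref{7.3}, gives $\|z(t)\|_Y\le C\|u-v\|_V$ for almost all $t$ near $\tau$. Closed balls of $Y$ are weakly compact, hence closed in $V$. Letting $t\to\tau$ proves \eqref{7.2}.
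\end{proof}

\subsection{The rate for Lipschitz observables}

We begin the proof of Theorem \ref{th4}. Put $X=X_\sigma\cap V$, $F=\Pi\cS$ and $\eta=\Pi\varphi^1$. The operator $DF(0)=T|_X$ is compact in $X$ and has the same eigenvalues as before.

Split $X=X_+\oplus X_-$, where $X_+$ is the finite-dimensional spectral subspace of the eigenvalues of modulus $\rho$, and $X_-$ is the complementary one. Decreasing $\delta$, we may assume that the spectral radius on $X_-$ is less than $\rho-3\delta$, and that $q=\rho+2\delta$ satisfies $q^2<\rho-2\delta$. Choose an equivalent norm $|x|=|x_+|+|x_-|$ such that
$$
 (\rho-\delta)|x_+|\le|Tx_+|\le(\rho+\delta)|x_+|,\qquad |Tx_-|\le(\rho-3\delta)|x_-| .
$$
The dual norm of a functional $p$ is $\max(|p^+|,|p^-|)$, where $p^\pm$ are its restrictions to $X_\pm$.

Let $M>0$ be a Lipschitz constant of $DF$ near zero in this norm, and put
$$
 M_1=\frac{2M}{\rho-2\delta-q^2}.
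$$
Take $\cB=\{|u|\le r\}$, with $r$ so small that Lemma \ref{lem71} and this Lipschitz bound apply on $\cB$, and $Mr\le\delta$, $M_1r\le\delta$. Then $|DF|\le q$ on $\cB$. Choose $\varepsilon$ so that $|\eta|\le(1-q)r/2$ almost surely.

The maps $u\mapsto F(u)+\eta$ are $q$-contractions of $\cB$ into its interior. So the chain contracts the Kantorovich distance between probability measures on $\cB$ by the factor $q$. This gives existence and uniqueness of $\hat\mu$, and $\gamma_L\le\rho+2\delta$.

For the lower bound take a linear functional $f_0$ with $|f_0^+|=1$ and $f_0^-=0$. Put $f_k=P_kf_0$ and $p_k=Df_k(0)$, and let $l_k$ be the Lipschitz constant of $Df_k$ on $\cB$. From
$$
 Df_{k+1}(u)=DF(u)^*\,\bE\,Df_k(F(u)+\eta)
$$
we obtain
\begin{equation}\label{7.4}
 p_{k+1}=T^*(p_k+e_k),\quad |e_k|\le rl_k,\qquad l_{k+1}\le q^2l_k+M(|p_k|+rl_k).
\end{equation}
We claim that for all $k$
\begin{equation}\label{7.5}
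 |p_k^-|\le|p_k^+|,\qquad l_k\le M_1|p_k^+| .
\end{equation}
This is true for $k=0$. If it is true for $k$, then $|e_k|\le\delta|p_k^+|$, and \eqref{7.4} gives
\begin{align*}
 |p_{k+1}^+|&\ge(\rho-\delta)(1-\delta)|p_k^+|\ge(\rho-2\delta)|p_k^+|,\\
 |p_{k+1}^-|&\le(\rho-3\delta)(1+\delta)|p_k^+|\le(\rho-2\delta)|p_k^+|,\\
 l_{k+1}&\le(q^2M_1+2M)|p_k^+|=(\rho-2\delta)M_1|p_k^+| .
\end{align*}
This proves \eqref{7.5}, and also $|p_k^+|\ge(\rho-2\delta)^k$.

Choose $u\in X_+$ with $|u|=r$ and $p_k(u)=r|p_k^+|$. Then
$$
 f_k(u)-f_k(0)\ge r|p_k^+|-\tfrac12l_kr^2\ge\tfrac12r(\rho-2\delta)^k .
$$
A fixed multiple of $f_0$ is an admissible test function on $\cB$. Hence $\gamma_L\ge\rho-2\delta$.

\subsection{The rate in total variation}

Clearly $\gamma_\var\ge\gamma_L$. Also
$$
 \vartheta^k\le\vartheta_k\le2\sup_{w\in\cB}\|P_k(w)-\hat\mu\|_\var ,
$$
so $\gamma_\var\ge\vartheta$. Lemma \ref{lem51} gives $\gamma_\var\le\max(\gamma_L,\vartheta)$, and \eqref{3.7} is proved.

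Suppose now that $\nu$ is absolutely continuous with respect to a Gauss measure whose Cameron--Martin space contains $Y$. By Lemma \ref{lem61}, $\nu$ is $L$-continuous for the embedding $L:Y\to V$. The measure $P_1(u)$ is the image of $\nu^{\cS(u)}$ under $\Pi$. Therefore
$$
 \|P_1(u)-P_1(v)\|_\var\le\|\nu^{\cS(u)-\cS(v)}-\nu\|_\var .
$$
By \eqref{7.2}, the right side tends to zero uniformly as $\|u-v\|_V\to0$. So $\vartheta=\vartheta_1=0$.

It remains to check that $L$ is a Hilbert--Schmidt operator, for then $LL^*$ is the correlation operator of a suitable Gauss measure. Up to unitary factors, $L$ is the product of $A_0^{-1/2}$ and the embedding of $H\cap(H^1(G))^d$ into $H$. The singular numbers of each factor are $O(j^{-1/d})$. Hence $s_j(L)=O(j^{-2/d})$, which is square summable for $d\le3$. This completes the proof of Theorem \ref{th4}. \qed

\end{document}
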